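\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{obs}{Observation}
\newtheorem*{claim}{Claim}
\newtheorem*{ovh}{Orthogonal Vectors Hypothesis (OVH)}
\newcommand{\Oh}{{\cal O}}
\newcommand{\Ot}{\tilde{\cal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}

\title{Tight Bounds for Diameter Computation\\ within Graphs of Bounded VC-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em How much time does bounded VC-dimension save in diameter computation?}
For $n$-vertex $m$-edge graphs whose balls have VC-dimension at most $d$, Duraj, Konieczny and Pot\k{e}pa decide whether the diameter is at most $k$ in time $\Ot(kmn^{1-1/d})$. They conjectured that this bound is tight.
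We prove the conjecture for every $d \geq 4$, already for $k=3$, under the Orthogonal Vectors Hypothesis.
We then study diameter two as a function of $m$ alone, on classes whose balls have $\Oh(t^d)$ traces on any $t$ vertices.
\begin{itemize}
\item For {\em undirected} graphs, we give an unconditional algorithm with running time $\Ot(m^{2-\frac{2d-1}{d^2+d-1}})$, which improves on $\Ot(m^{2-1/d})$. For $d \geq 3$, this exponent is within $1/d^2$ of a conditional lower bound that holds even for split graphs.
\item For {\em directed} graphs and $d \geq 2$, the exponent $2-1/d$ is optimal under the same hypothesis.
\end{itemize}
In particular, under this hypothesis the diameter of split graphs of distance VC-dimension four cannot be computed in quasi linear time.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our graphs are connected and unweighted, with $n$ vertices and $m$ edges. They are undirected unless we say otherwise.
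The problem {\sc $k$-Diameter} asks whether every two vertices are at distance at most $k$.
Breadth-first search from each vertex solves it in time $\Oh(nm)$.
A truly subquadratic algorithm for {\sc $2$-Diameter} would give one for {\sc Orthogonal Vectors} ({\sc OV})~\cite{RV13}. This remains true for {\em split graphs}, whose vertices can be partitioned into a clique and a stable set~\cite{BCH16}.
In {\sc OV} we are given two sets $A,B$ of at most $N$ vectors of $\{0,1\}^u$, and we ask whether some $a \in A$ and $b \in B$ have disjoint supports.

\begin{ovh}
There are no $\eps,\delta>0$ for which a bounded-error randomized algorithm solves {\sc OV} with $u \leq N^{\delta}$ in time $\Oh(N^{2-\eps})$.
\end{ovh}

Ducoffe, Habib and Viennot~\cite{DHV21,DHV22} asked which structural restrictions remove this barrier, and which ones allow quasi linear time.
Their most general tool is the {\em distance VC-dimension}, that is, the VC-dimension of the family of all balls of the graph.
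It is bounded on proper minor-closed classes, and it is at most four on planar graphs and on intersection graphs of pseudo-disks (see~\cite{CCG+25}).
Improving on~\cite{DHV22}, Duraj, Konieczny and Pot\k{e}pa~\cite{DKP24} solved {\sc $k$-Diameter} on graphs of distance VC-dimension at most $d \geq 2$ in time
\begin{equation}\label{eq:dkp}
\Ot(k\,m\,n^{1-1/d}).
\end{equation}
They tentatively conjectured that (\ref{eq:dkp}) is tight for $K_d$-minor-free graphs, or at least for graphs of distance VC-dimension $d$.
This paper is about the second statement.

The classical reduction from {\sc OV} does not address it.
That reduction has one vertex per coordinate, and the neighbourhoods of the vectors can shatter large sets of these vertices.
So we need a way to lower the VC-dimension of an arbitrary instance, at a cost that matches (\ref{eq:dkp}) exactly.

\paragraph{Related work.}
The algorithms of~\cite{DHV22,DKP24} rest on the spanning paths of low crossing number of Chazelle and Welzl~\cite{CW89}. See~\cite{DK26} for recent work on computing such paths.
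Chan et al.~\cite{CCG+25} removed the dependency on $k$, with running time $\Ot(mn^{1-1/(2d)})$.
VC-dimension has also been applied to chordal graphs~\cite{DD21} and to minor-free digraphs~\cite{LW24,KZ25}.
For split graphs, quasi linear time was obtained in~\cite{DHV21} when an ordering with small clique-interval number is given. This is a stronger assumption than small VC-dimension.

On the side of hardness, Bringmann et al.~\cite{BKK+22} give lower bounds for implicitly represented geometric graphs.
The closest work we know is by Abboud, Akmal, Safier and Wallheimer~\cite{AASW26}. They study conditional lower bounds for online matrix-vector multiplication, all-pairs shortest paths and triangle detection under constant (distance) VC-dimension.
We know of no earlier lower bound that matches (\ref{eq:dkp}).

Recent preprints announce refutations of several other fine-grained hypotheses~\cite{AV26,Fis26}, and even of the Exponential-Time Hypothesis (see the references in~\cite{CMZ26}).
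We assume none of these.
OVH is the moderate-dimension conjecture of~\cite{GIKW19}, and we are not aware of any refutation of it.

\paragraph{Our results.}
Our main result is Theorem~\ref{thm:main}.
{\em For every $d \geq 4$ and $\eps>0$, OVH rules out time $\Oh(mn^{1-1/d-\eps})$ for {\sc $3$-Diameter} on graphs of distance VC-dimension at most $d$.}
Hence the exponent in (\ref{eq:dkp}) is optimal.

The hard graphs have about $n^{1+1/d}$ edges, so it is natural to ask what happens on sparser graphs.
We answer for {\sc $2$-Diameter}, in terms of the {\em shatter exponent} of Sec.~\ref{sec:prelim}, which is at most the VC-dimension.
\begin{itemize}
\item For undirected graphs of shatter exponent $d$, we solve {\sc $2$-Diameter} in time $\Ot(m^{2-\frac{2d-1}{d^2+d-1}})$ (Theorem~\ref{thm:algo}).
For large $d$, this nearly doubles the saving over quadratic time that (\ref{eq:dkp}) gives on sparse graphs.
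Under OVH, for $d \geq 3$ no exponent below $2-\frac{2}{d+1}$ is possible, even on split graphs (Theorem~\ref{thm:split}).
The two exponents differ by less than $1/d^2$. We do not close this gap.
\item For digraphs of shatter exponent $d \geq 2$, the exponent $2-1/d$ is optimal under OVH (Theorem~\ref{thm:directed}).
So the undirected improvement has no directed counterpart.
\end{itemize}

All our reductions replace each coordinate by a large block of vertices. Every vector receives a polynomial of low degree, which selects its neighbours in each block.
The ingredients are classical: Reed--Solomon codes, isolation by sampling~\cite{VV86}, and Behrend's sets~\cite{Beh46}, used to forbid small configurations as in~\cite{RS78,Alo02}.
Our algorithm applies the ordering technique of~\cite{CW89,DKP24} twice, in the spirit of multi-level range searching~\cite{Mat93}.

\section{Shatter exponent, labels and unique solutions}\label{sec:prelim}

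We write $[u]=\{1,\ldots,u\}$.
The ball with centre $v$ and radius $r$ is $N^r[v]$. We put $N[v]=N^1[v]$, and $N_X(v)$ is the set of neighbours of $v$ in $X$.
The notation $\Ot$ hides polylogarithmic factors, and all hidden constants may depend on $d$.

\paragraph{Traces.}
The {\em trace} of a set $F$ on a set $Y$ is $F \cap Y$.
A family {\em shatters} $Y$ if every subset of $Y$ is the trace of one of its members. Its {\em VC-dimension} is the largest size of a shattered set.
A class of families has {\em shatter exponent $d$} if there is a constant $C$ such that each family has at most $C|Y|^d$ distinct traces on every nonempty $Y$.
By the Sauer--Shelah lemma~\cite{Sau72,She72}, VC-dimension at most $d$ implies shatter exponent $d$.
A set {\em separates} two elements if it contains exactly one of them.

\paragraph{Labels.}
Two distinct polynomials of degree less than $d$ agree on at most $d-1$ points.
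For Theorem~\ref{thm:main} we need one more property.

\begin{lemma}\label{lem:labels}
For every integer $d \geq 2$ and every $\eta \in (0,1/2]$ there is a $\delta \in (0,\eta]$ with the following property.
Given $N$ and $2 \leq u \leq N^{\delta}$, we can compute in time $\Ot(N)$ a set of $N$ integer polynomials of degree less than $d$, called {\em labels}, such that:
\begin{enumerate}
\item[(i)] their values on $[2u]$ lie in a set $I=\{0,\ldots,p-1\}$ with $p=\Oh(N^{1/d+\eta})$;
\item[(ii)] there are no distinct labels $P_1,P_2,P_3$, distinct points $c_1,\ldots,c_{d+1} \in [u]$ and numbers $t_1,\ldots,t_{d+1}$ such that $P_l(c_k)=t_k$ for all $l \in \{1,2,3\}$ and all $k \neq l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $g \geq 2$ with $g/(dg-2) \leq 1/d+\eta/2$.
Put $\delta=\eta/(2g+2d)$, $w=\lceil (gN)^{1/(dg-2)} \rceil$ and $M=(uw)^g$.
Consider the $w^g$ integers of $[0,M)$ whose $g$ digits in base $uw$ are all less than $w$.
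Group them by the sum of the squares of their digits, and let $\Lambda$ be a largest group. Then $|\Lambda| \geq w^{g-2}/g$.

Suppose that $x\lambda_1+y\lambda_3=(x+y)\lambda_2$, where $\lambda_1,\lambda_2,\lambda_3 \in \Lambda$ and $x,y$ are positive integers with $x+y \leq u$.
No carry occurs, so the digit vectors satisfy the same equation.
They lie on a sphere, and therefore $\lambda_1=\lambda_2=\lambda_3$.

Take as labels any $N$ polynomials of degree less than $d$, with coefficients in $[0,M)$, whose coefficient of $X^{d-1}$ is in $\Lambda$.
There are at least $w^{dg-2}/g \geq N$ such polynomials.
Property (i) holds with $p=dM(2u)^{d-1}=\Oh(u^{g+d}w^g)$.

Suppose that (ii) fails, with $c_1<c_2<c_3$.
Let $F$ be the polynomial of degree at most $d$ with $F(c_k)=t_k$ for all $k$, and let $\theta$ be its coefficient of $X^d$.
Then $F-P_l=\theta\prod_{k \neq l}(X-c_k)$. As the three labels are distinct, $\theta \neq 0$.
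So the coefficient of $X^{d-1}$ in $P_l$ is $\lambda_l=\mu-\theta c_l$, where $\mu$ does not depend on $l$.
These are three distinct members of $\Lambda$, and $(c_3-c_2)\lambda_1+(c_2-c_1)\lambda_3=(c_3-c_1)\lambda_2$. This is a contradiction.
\end{proof}

\paragraph{Unique solutions.}
In our graphs, some balls encode the orthogonal pairs themselves. These balls must also be simple.
Call an instance of {\sc OV} {\em isolated} if it has at most one orthogonal pair.

\begin{lemma}\label{lem:isolation}
If isolated instances can be solved with bounded error in time $T$, then all instances with the same bounds $N,u$ can be solved with bounded error in time $\Ot(T+Nu)$.
\end{lemma}

\begin{proof}
For all $1 \leq i,j \leq \log_2 N+2$, keep each vector of $A$ with probability $2^{-i}$ and each vector of $B$ with probability $2^{-j}$.
Repeat this $\Oh(\log N)$ times.
On each sample, run the algorithm with its error reduced by repetition, and stop it if it exceeds its time bound.
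Report an orthogonal pair unless every run answers that there is none.

If there is no orthogonal pair, then every sample is isolated, and we are correct with high probability.
For the other case, note that sampling $k \geq 1$ items at a rate in $(\frac{1}{4k},\frac{1}{2k}]$ keeps exactly one of them with probability at least $1/8$.
Apply this to the vectors of $A$ that have an orthogonal partner, and then to the partners of the vector that was kept.
For some $i,j$, a sample has exactly one orthogonal pair with probability $\Omega(1/\log N)$, since $j$ takes $\Oh(\log N)$ values.
With a large enough constant in the number of repetitions, such a sample occurs and is detected with probability at least $2/3$.
\end{proof}

\section{Optimality of the exponent}\label{sec:lower}

Throughout this section, fix $\eps \in (0,1/4]$, which is no loss of generality. Put $\eta=\eps/24$, and take $\delta$ from Lemma~\ref{lem:labels}.
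We start from an isolated instance with $2 \leq u \leq N^{\delta}$. Its orthogonal pair, if there is one, is $(a^*,b^*)$.
The sets $A$ and $B$ become disjoint sets of vertices.
We give distinct labels $P_a$ to the vectors $a \in A$, and distinct labels $P_b$ to the vectors $b \in B$.

In Sec.~\ref{sec:split} and~\ref{sec:general} we build, in time linear in its size up to logarithmic factors, a graph with
\begin{equation}\label{eq:size}
n=\Oh(N) \quad\text{and}\quad m=\Oh(N^{1+1/d+6\eta}).
\end{equation}
For such a graph, both $mn^{1-1/d-\eps}$ and $m^{2-\frac{2}{d+1}-\eps}$ are in $\Oh(N^{2-\eps+12\eta})=\Oh(N^{2-\eps/2})$.
By Lemma~\ref{lem:isolation}, an algorithm with either running time refutes OVH, provided that the diameter of the graph reveals the answer.

\begin{obs}\label{obs:rows}
The sets $\{(c,P_a(c)) \mid a_c=1\}$, for $a \in A$, have at most $\sum_{k \leq d}\binom{t}{k}$ traces on any $t$ elements. The same holds for $B$.
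\end{obs}

\begin{proof}
A trace either has fewer than $d$ elements, or any $d$ of its elements determine $a$.
\end{proof}

\subsection{The case of split graphs}\label{sec:split}

We begin with the simplest construction. It is tight for the shatter exponent, and it loses one unit of VC-dimension.

\begin{theorem}\label{thm:split}
For every integer $d \geq 3$ there is a class of split graphs whose balls have shatter exponent $d$ and VC-dimension at most $d+1$, with the following property.
Under OVH, for every $\eps>0$, {\sc $2$-Diameter} cannot be solved on this class in time $\Oh(mn^{1-1/d-\eps})$, nor in time $\Oh(m^{2-\frac{2}{d+1}-\eps})$.
\end{theorem}

\begin{proof}
The clique is $K=\{\alpha,\beta\} \cup ([u] \times I \times I)$, and the stable set is $S=A \cup B$.
A vertex $(c,i,j)$ lies in {\em block} $c$, {\em row} $(c,i)$ and {\em column} $(c,j)$.
We set
\[
N(a)=\{\alpha\} \cup \{(c,P_a(c),j) \mid a_c=1,\ j \in I\},\qquad
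N(b)=\{\beta\} \cup \{(c,i,P_b(c)) \mid b_c=1,\ i \in I\}.
\]
Then $a$ and $b$ have a common neighbour exactly when $a_c=b_c=1$ for some $c$.
All other pairs are at distance at most two.
So the diameter is at most two if and only if there is no orthogonal pair.
We have $n=\Oh(N+up^2)$ and $m=\Oh(Nup+u^2p^4)$, which gives (\ref{eq:size}).

The balls are the singletons, the sets $N[v]$ for $v \in S$, the sets $N[z]=K \cup N_S(z)$ for $z \in K$, the whole vertex set $V$, and possibly $V \setminus \{a^*\}$ and $V \setminus \{b^*\}$.

\smallskip\noindent{\it Shatter exponent.}
Let $|Y|=t$.
The balls $N[v]$ with $v \in S \setminus Y$ have $\Oh(t^d)$ traces, by Observation~\ref{obs:rows} applied to the rows or columns that meet $Y$.
Next consider $N[z]$ with $z=(c,i,j)$.
At most $(t+1)^2$ of the traces of these balls have at most one vertex in each of $A$ and $B$.
Any other trace contains two vertices of one side, say $a,a' \in A$.
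These leave at most $d-1$ choices for the row of $z$. The trace is then determined by one of its vertices in $B$, or by the absence of any.
This gives $\Oh(t^3)$ traces.
The remaining balls give $\Oh(t)$ traces.

\smallskip\noindent{\it VC-dimension.}
Suppose that $Y$ is shattered and $|Y|=d+2 \geq 5$.
If $Y$ contains some $z \in K$ and some $v \in S$, then only two balls contain $v$ and avoid $z$, whereas $2^d$ are needed.
So $Y \subseteq S$ or $Y \subseteq K$.

Let $Y \subseteq S$, with $|Y \cap A| \geq 3$ by symmetry.
Choose $T \subseteq Y$ consisting of two vertices of $A$ and, if $Y$ meets $B$, one vertex of $B$. Include $a^*$ and $b^*$ in $T$ if they lie in $Y$.
A trace that contains $T$ and differs from $Y$ comes from a ball $N[(c,i,j)]$. It is determined by $c$, and there are at most $d-1$ choices for $c$.
Hence $2^{d-1} \leq d$, which is false.

Let $Y \subseteq K$.
Every subset of $Y$ with between $2$ and $d+1 \geq 4$ vertices is the trace of some $N(v)$ with $v \in S$.
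No $N(b)$ contains $\alpha$ or two vertices of a row. No $N(a)$ contains $\beta$ or two vertices of a column.
Thus $Y$ cannot contain an obstruction of both kinds.
By symmetry, assume that $\beta \notin Y$ and that no two vertices of $Y$ share a column.
Then the trace of any $N(b)$ has at most one vertex per block.
There are three cases.
\begin{itemize}
\item If $\alpha \in Y$, then $Y \setminus \{\alpha\}$ and $Y \setminus \{\alpha,y\}$, for any other $y \in Y$, are traces of sets $N(b)$ and $N(b')$.
\item If $y,y' \in Y$ share a row, then $Y \setminus \{y\}$ and $Y \setminus \{y'\}$ are traces of sets $N(b)$ and $N(b')$, because no $N(a)$ separates $y$ and $y'$.
\item Otherwise the vertices of $Y$ lie in distinct blocks, since two vertices of one block that share neither row nor column have no common neighbour in $S$.
Two of the sets $Y \setminus \{y\}$ are then traces of neighbourhoods from the same side.
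\end{itemize}
In each case, two distinct vertices of one side have common neighbours in $d$ blocks.
Their labels agree on $d$ points, a contradiction.
\end{proof}

With $d=3$, the diameter of split graphs of distance VC-dimension at most four needs time $m^{3/2-o(1)}$ under OVH.
Some such hypothesis is necessary.
If OVH fails, then for some $\eps>0$ two disjoint sets in a family of total size $m$ can be detected in time $\Oh(m^{2-\eps})$~\cite{GIKW19}.
The second bound of Theorem~\ref{thm:split} is then false for all large $d$.

\subsection{The general case}\label{sec:general}

\begin{theorem}\label{thm:main}
Let $d \geq 4$ be an integer and let $\eps>0$.
Under OVH, {\sc $3$-Diameter} cannot be solved on graphs of distance VC-dimension at most $d$ in time $\Oh(mn^{1-1/d-\eps})$, nor in time $\Oh(m^{2-\frac{2}{d+1}-\eps})$.
\end{theorem}

The extra dimension in Theorem~\ref{thm:split} has two sources.
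First, the balls around $A$ and the balls around $B$ cut the same set $K$, each with $d$ degrees of freedom.
We therefore replace $K$ by two sets $L$ and $R$, each of which is cut with $d$ degrees of freedom from one side only.
Second, the balls of one side may realize all the $d$-subsets of a $(d+1)$-set.
Lemma~\ref{lem:labels}(ii) excludes this.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ and $R$ be two disjoint copies of $[u] \times I^3$.
A vertex $(c,i,j,k)$ of either copy lies in {\em block} $c$ and in {\em cell} $(c,i,j)$.
The vertex set is $V=A \cup L \cup R \cup B \cup \{\alpha,\gamma,\beta\}$, and the edges are as follows.
\begin{itemize}
\item Each $a \in A$ is adjacent to $(c,P_a(c),j,P_a(u+c)) \in L$, for all $j \in I$ and all $c$ with $a_c=1$.
\item Each $b \in B$ is adjacent to $(c,i,P_b(c),P_b(u+c)) \in R$, for all $i \in I$ and all $c$ with $b_c=1$.
\item A vertex of $L$ and a vertex of $R$ are adjacent if they lie in the same cell.
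\item The {\em hubs} $\alpha,\gamma,\beta$ form a path in this order. We join $\alpha$ to $A \cup L$, $\gamma$ to $L \cup R$, and $\beta$ to $R \cup B$.
\end{itemize}
We have $n=\Oh(N+up^3)$ and $m=\Oh(Nup+up^4)$, which gives (\ref{eq:size}).
The construction is symmetric under exchanging $(A,\alpha,L)$ with $(B,\beta,R)$.

Call the sets $A,\{\alpha\},L,\{\gamma\},R,\{\beta\},B$, in this order, the {\em layers}.
A ball centred at a hub is a union of consecutive layers.
Up to symmetry, the other balls are the singletons, the set $V$, and the following sets, where $a \in A$ and $\ell=(c,i,j,k) \in L$:
\begin{align*}
N[a]&=\{a,\alpha\} \cup N_L(a),\\
N[\ell]&=N_A(\ell) \cup \{\alpha,\ell,\gamma\} \cup N_R(\ell),\\
N^2[a]&=A \cup \{\alpha\} \cup L \cup \{\gamma\} \cup \{(c',P_a(c'),j',k') \in R \mid a_{c'}=1,\ j',k' \in I\},\\
N^2[\ell]&=(V \setminus B) \cup \{b \in B \mid b_c=1,\ P_b(c)=j\},\\
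N^3[a]&=V \setminus \{b \in B \mid b \text{ is orthogonal to } a\}.
\end{align*}
So the diameter is at most three if and only if there is no orthogonal pair.

If $b \neq b'$ have a common neighbour in block $c$ of $R$, then their labels agree at both $c$ and $u+c$.
Moreover, all the neighbours $r$ of $b$ in one block have the same set $N_B(r)$. Hence:
\begin{quote}
($*$) Two distinct vertices of $B$ have common neighbours in at most $(d-1)/2$ blocks of $R$, and they lie together in at most $(d-1)/2$ distinct sets $N_B(r)$. The same holds for $A$ and $L$.
\end{quote}
Suppose for a contradiction that the balls shatter a set $Y$ with $|Y|=d+1 \geq 5$.

\medskip\noindent{\it Step 1: $Y$ meets at most two layers.}
Otherwise, pick $y^-,y^+ \in Y$ in the first and last layers that $Y$ meets, and pick $y \in Y$ in a layer strictly between them.
A ball that meets two layers contains all the layers between them, except that $N[\ell]$ does not contain $L$, and $N[r]$ (for $r \in R$) does not contain $R$.
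By symmetry we may assume that $y \in L$.
The set $W=Y \setminus \{y^-,y,y^+\}$ has $d-2 \geq 2$ vertices, and it is shattered by the balls $N[\ell]$ that contain $y^-$ and $y^+$.

All these balls contain $\alpha$ and $\gamma$, so $W \subseteq A \cup L \cup R$.
The set $W$ misses $L$, since a vertex of $L$ lies in only one ball $N[\ell]$.
It misses $R$ too: either $y^+=\gamma$ and $Y$ misses $R$, or $y^+ \in R$ and all these balls have the same trace on $R$.
So $W \subseteq A$, and therefore $y^- \in A$.
Fix $w \in W$.
At least $2^{d-3}$ distinct sets $N_A(\ell)$ contain both $y^-$ and $w$.
Since $2^{d-3}>(d-1)/2$, this contradicts ($*$).

\medskip\noindent{\it Step 2: some layer contains all of $Y$ but at most one vertex.}
Otherwise $Y=Y_1 \cup Y_2$, where $Y_1$ and $Y_2$ lie in different layers and have at least two vertices each.
Fix $y_1 \in Y_1$ and $y_2 \in Y_2$.
As $|Y| \geq 5$, at least three subsets of $Y$ contain $y_1$ and $y_2$ but include neither $Y_1$ nor $Y_2$.
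The corresponding balls meet two layers partially. So they have the form $N[v]$, where $v$ is not a hub.

At most two such balls contain both $y_1$ and $y_2$.
Indeed, if the two layers are consecutive in the sequence $A,L,R,B$, then $v \in \{y_1,y_2\}$.
If $y_1 \in A$ and $y_2 \in R$, then $v \in L$, the cell of $v$ is that of $y_2$, and its last coordinate is determined by $y_1$.
The pair of layers $L,B$ is symmetric, and for $A,B$ there is no such ball.
This is a contradiction.

\medskip
By symmetry, the layer given by Step 2 is $B$ or $R$.

\medskip\noindent{\it Step 3: this layer is not $B$.}
Fix distinct $b,b' \in Y \cap B$, one of them being $b^*$ if $b^* \in Y$.

Suppose that $Y \subseteq B$.
A trace that contains $b,b'$ and differs from $Y$ comes from a ball $N^2[\ell]$ or $N[r]$. It is determined by the kind of ball and by the block $c$ of its centre.
The labels of $b$ and $b'$ agree at $c$ for the first kind, and at $u+c$ for the second.
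So there are at most $d-1$ such traces. But $2^{d-1}-1$ are needed.

Suppose now that $Y$ has a vertex $y \notin B$.
All the balls $N^2[\ell]$ and $N^3[a]$ contain $y$.
Hence the $2^{d-2}-1$ proper subsets of $Y \cap B$ that contain $b,b'$ are traces of balls $N[r]$.
This contradicts ($*$).

\medskip\noindent{\it Step 4: this layer is not $R$.}
Apart from the balls $N^2[a]$, every ball meets $R$ in the empty set, a singleton, one cell, a set $N_R(b)$, or all of $R$.

\begin{claim}
Let $z \in R$, and let $Z_0 \subseteq R \setminus \{z\}$ have $d-1$ vertices.
Then $Z_0$ is not shattered by the balls that contain $z$ and are not of the form $N^2[a]$.
\end{claim}

Suppose that it is.
Each nonempty proper subset of $Z_0$ is then the trace of the cell of $z$, or of a set $N_R(b)$ containing $z$. The cell accounts for at most one subset.
Note that, for two vertices of one block, either no set $N_R(b)$ separates them, or none contains both.

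Each $z' \in Z_0$ belongs to at least three nonempty proper subsets of $Z_0$, and is missed by at least three.
So $z'$ is not in the block of $z$.
Thus the cell of $z$ misses $Z_0$, and every nonempty proper subset of $Z_0$ is the trace of a set $N_R(b)$ containing $z$.
As $|Z_0| \geq 3$, it follows in the same way that the vertices of $Z_0$ lie in distinct blocks.
Two subsets of size $d-2$ now give two vertices of $B$ with common neighbours in $d-2$ blocks, including that of $z$.
Since $d-2>(d-1)/2$, this contradicts ($*$) and proves the claim.

Three cases remain.
\begin{itemize}
\item {\it $Y$ has a vertex $y \notin R$.}
The balls $N^2[a]$ either all contain $y$ or all avoid it.
So the other balls shatter the $d$-set $Y \cap R$, which contradicts the claim.

\item {\it $Y \subseteq R$, and two vertices $z,z' \in Y$ lie in one block.}
Put $Z_0=Y \setminus \{z,z'\}$.
Either no ball $N^2[a]$ separates $z$ and $z'$, or none contains both.
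In the first case the sets $Z \cup \{z\}$, for $Z \subseteq Z_0$, are all traces of other balls. In the second case the sets $Z \cup \{z,z'\}$ are.
Either way the claim is contradicted.

\item {\it $Y \subseteq R$, and its vertices lie in distinct blocks.}
Consider the $d+1$ sets $Y \setminus \{y\}$.
None is the trace of a cell.
At most one is the trace of a set $N_R(b)$, by ($*$), because two of them share $d-1$ vertices.
At most two are traces of balls $N^2[a]$. Indeed, three such traces would come from three distinct labels, and would violate Lemma~\ref{lem:labels}(ii) with $(c_k,t_k)$ the first two coordinates of the vertices of $Y$.
Hence $d+1 \leq 3$, a contradiction.
\end{itemize}
No set of $d+1$ vertices is shattered, which completes the proof.
\end{proof}

\subsection{Sparse digraphs}\label{sec:directed}

In a digraph, the ball $N^r[v]$ consists of the vertices that can be reached from $v$ along at most $r$ arcs.
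We can now treat $A$ and $B$ differently, and make the hard instances almost sparse.

\begin{theorem}\label{thm:directed}
Let $d \geq 2$ be an integer.
On every class of strongly connected digraphs whose balls have shatter exponent $d$, {\sc $2$-Diameter} can be solved in time $\Ot(m^{2-1/d})$ with high probability.
Under OVH, for every $\eps>0$ there is such a class on which it cannot be solved in time $\Oh(m^{2-1/d-\eps})$.
\end{theorem}

\begin{proof}
The diameter is at most two exactly when every closed out-neighbourhood meets every closed in-neighbourhood.
So the upper bound follows from Lemma~\ref{lem:first} below.

For the lower bound, keep the labels of $A$.
Label $B$ by applying Lemma~\ref{lem:labels} with $h=\lceil 1/\eta \rceil$ in place of $d$, decreasing $\delta$ if necessary.
The values of these labels lie in a set $J$ of size $\Oh(N^{2\eta})$.
Cut $B$ into $\Oh(N^{1/d})$ groups of $\Oh(N^{1-1/d})$ vectors.

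For each group $B'$, build a digraph on $V=A \cup B' \cup ([u] \times I \times J) \cup \{\alpha,\beta\}$ with these arcs:
\begin{itemize}
\item from $a$ to $(c,P_a(c),j)$ if $a_c=1$ and $j \in J$, and from $(c,i,P_b(c))$ to $b$ if $b_c=1$ and $i \in I$;
\item from every vertex to $\alpha$, and from $\alpha$ to every vertex outside $B'$;
\item from every vertex outside $A$ to $\beta$, and from $\beta$ to every vertex.
\end{itemize}
Loops are omitted.
The distance from $a \in A$ to $b \in B'$ is three if they are orthogonal, and two otherwise. All other distances are at most two.
We have $m=\Oh(N^{1+3\eta})$.
So the assumed algorithm handles all groups in time $\Oh(N^{1/d+(1+3\eta)(2-1/d-\eps)})=\Oh(N^{2-\eps/2})$.

It remains to count the traces on a $t$-set $Y$.
The balls of radius one centred outside $Y$ and in $A$ give $\Oh(t^d)$ traces, by Observation~\ref{obs:rows}.
Those centred at vertices $(c,i,j) \notin Y$ give $\Oh(ht^2)$ traces, since two vertices of $B'$ share at most $h-1$ columns $(c,j)$.
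The other balls of radius at most one give $\Oh(t)$ traces.
Every ball of larger radius is $V$ or $V \setminus \{b^*\}$.
\end{proof}

\section{Faster computation within sparse graphs}\label{sec:algo}

We now show that the bound of Theorem~\ref{thm:directed} can be beaten on undirected graphs.
No hypothesis is needed in this section.

\begin{theorem}\label{thm:algo}
Let $d \geq 1$.
On every class of graphs whose closed neighbourhoods have shatter exponent $d$, {\sc $2$-Diameter} can be solved in time
\[
\Ot\Big(m^{2-\frac{2d-1}{d^2+d-1}}\Big)
\]
with high probability. The answer is always correct.
In particular, this bounds the time to compute the diameter of split graphs of VC-dimension at most $d$.
\end{theorem}

For $d=2$ the exponent drops from $3/2$ to $7/5$.
For $d=3$ it drops from $5/3$ to $17/11$, while Theorem~\ref{thm:split} gives the lower bound $3/2$.

In the next three lemmas, $\cA$ is a list of $r$ nonempty sets from a class of shatter exponent $d$, and $\cB$ is any list of nonempty sets.
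We write $\|\cA\|$ for the total size of the sets of $\cA$, and we put $\kappa=1-1/d$.
For an ordering $a_1,\ldots,a_r$ of $\cA$ and an element $x$, let
\[
\cA^x=\{a_i \mid i \geq 2,\ x \in a_{i-1} \triangle a_i\}.
\]
These lists can be computed in linear time, and $\sum_x |\cA^x| \leq 2\|\cA\|$.
Let $\cB_x$ be the list of sets of $\cB$ that contain $x$.
All time bounds hold with high probability.

The first two lemmas are versions of results in~\cite{CW89,DHV22,DKP24}. We prove them in the form that we need.

\begin{lemma}\label{lem:order}
In time $\Ot(\|\cA\|+\|\cB\|)$ we can order $\cA$ so that $\sum_x |\cB_x|\,|\cA^x|=\Ot(\|\cB\|\,r^{\kappa})$.
\end{lemma}

\begin{proof}
Assume $r \geq 2$. Give each element $x$ the weight $|\cB_x|$, so that the total weight is $W=\|\cB\|$.
Draw $r$ elements independently, with probabilities proportional to the weights.
Sort $\cA$ lexicographically by membership of the successive samples. Partition refinement does this in linear time, skipping repeated samples.

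If the weight of $a \triangle a'$ exceeds $3W\ln r/k$, then $a$ and $a'$ agree on the first $k$ samples with probability at most $r^{-3}$.
For each pair it suffices to consider the least such $k$.
So with probability at least $1/2$, any two sets that agree on the first $k$ samples differ by a weight of at most $3W\ln r/k$, for all $k \leq r$.

Only $\Oh(k^d)$ consecutive pairs disagree on the first $k$ samples.
Let $h$ be the largest power of two with $h \leq r^{1/d}$.
The sum in the statement is the total weight of the consecutive differences, and so it is at most
\[
W+\sum_{k=1,2,4,\ldots,h/2}\Oh\big((2k)^d\big)\frac{3W\ln r}{k}+r\,\frac{3W\ln r}{h}=\Oh(Wr^{\kappa}\log^2 r).
\]
We keep the best ordering among logarithmically many trials.
\end{proof}

\begin{lemma}\label{lem:first}
We can decide whether some $a \in \cA$ and $b \in \cB$ are disjoint in time $\Ot(\|\cA\|+\|\cB\|\,r^{\kappa})$.
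\end{lemma}

\begin{proof}
In the ordering of Lemma~\ref{lem:order}, the sets that contain $x$ form at most $|\cA^x|+1$ intervals.
For each $b$, sort the intervals of its elements and test whether they cover $\cA$.
\end{proof}

When the sets are small, we can avoid reading all these intervals.
The point is that a first set disjoint from $b$ must lie in one of the short lists $\cA^x$, and these lists can be ordered again.

\begin{lemma}\label{lem:second}
If all sets of $\cA$ and $\cB$ have size at most $s$, then we can decide whether some $a \in \cA$ and $b \in \cB$ are disjoint in time $\Ot(s\|\cA\|+s\|\cB\|\,r^{\kappa^2})$.
\end{lemma}

\begin{proof}
Order $\cA$ by Lemma~\ref{lem:order}, and test $a_1$ against all of $\cB$.
Then apply Lemma~\ref{lem:first} to $(\cA^x,\cB_x)$ for every element $x$ such that both lists are nonempty.

Suppose that $b$ is disjoint from some set of $\cA$, and let $a_i$ be the first such set.
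If $i>1$, choose $x \in a_{i-1} \cap b$.
Then $x \notin a_i$, so $a_i \in \cA^x$ and $b \in \cB_x$.
Hence the algorithm finds a disjoint pair whenever there is one.

Up to polylogarithmic factors, the calls cost
\[
\sum_x \big(s|\cA^x|+s|\cB_x|\,|\cA^x|^{\kappa}\big)
\leq 2s\|\cA\|+s\|\cB\|\left(\frac{\sum_x |\cB_x|\,|\cA^x|}{\|\cB\|}\right)^{\kappa},
\]
by concavity of $t \mapsto t^{\kappa}$ and because $\sum_x|\cB_x|=\|\cB\|$.
The fraction is in $\Ot(r^{\kappa})$ by Lemma~\ref{lem:order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We must decide whether two closed neighbourhoods are disjoint.
Group the neighbourhoods into $\Oh(\log n)$ classes by rounding their sizes down to powers of two.
Consider each pair of classes, not necessarily distinct.
Let $\cA$ be the class with the larger sets, of sizes in $[s,2s)$, and let $\cB$ be the other one.
This choice is where we use that the graph is undirected.
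Then $r=\Oh(m/s)$, and all sets of both lists have size less than $2s$.

Lemma~\ref{lem:first} takes time $\Ot(m(m/s)^{\kappa})$, which does not increase with $s$.
Lemma~\ref{lem:second} takes time $\Ot(ms(m/s)^{\kappa^2})$, which increases with $s$.
Use the former if $s \geq m^{(d-1)/(d^2+d-1)}$, and the latter otherwise.
At this threshold both bounds have exponent
\[
1+\frac{d(d-1)}{d^2+d-1}=2-\frac{2d-1}{d^2+d-1}.
\]
Finally, a connected split graph has diameter at most three, so solving {\sc $2$-Diameter} determines its diameter.
\end{proof}

For $d>1$, this running time is polynomially smaller than $mn^{1-1/d}$ whenever $m \leq n^{1+1/d-1/d^2-\eps}$.
By Theorem~\ref{thm:split}, for integers $d \geq 3$ such an improvement cannot extend to density $n^{1+1/d+\eps}$, unless OVH fails.

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} does not cover $d \leq 3$, and it says nothing about minor-free graphs.
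For {\sc $2$-Diameter} with shatter exponent $d \geq 3$, our upper and lower bounds on the exponent of $m$ differ by $\frac{d-1}{(d+1)(d^2+d-1)}$.
We expect the lower bound $2-\frac{2}{d+1}$ to be the truth.

For larger diameters the gap is wider.
Under OVH, the best exponent of $m$ for {\sc $k$-Diameter}, with $k \geq 3$ fixed and distance VC-dimension $d \geq 4$, is at most $2-\frac1d$, and for $k=3$ it is at least $2-\frac{2}{d+1}$.
{\em Can the exponent $2-1/d$ be improved on sparse undirected graphs for every fixed $k$?}
Theorem~\ref{thm:directed} suggests that such an algorithm would have to exploit the symmetry of distances.

\end{document}
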